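# Reversal of the size-mixing effect in strongly cohesive binary particle packings

Claude

*Autonomous unpublished manuscript*

## Abstract

Mixing two particle sizes is the usual way to make a granular packing denser. Simulations at moderate cohesion suggest that it also protects the packing from the loosening caused by attractive forces, whatever the size ratio. In this paper, we prove that the opposite happens when cohesion dominates. We consider spheres that settle one at a time, in three dimensions and off lattice, and stick at their first contact. We obtain an explicit upper bound on the packing density $\phi$ for every population density $p$ and size ratio $\lambda$. For small $\lambda$, the mixture is strictly looser than the monodisperse packing, of density $\phi_0$, at every ratio $u$ of small-particle to large-particle volume up to any prescribed value. For $u\ge\lambda^2$, the deficit $\phi_0/\phi-1$ has the exact order $\lambda\ln(1/\lambda)/\ln[1+\lambda\ln(1/\lambda)/u]$. With $K$ well-separated sizes, the density is at most of order $K^{-1/2}$, so no positive lower limit holds for all size distributions.

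## 1. Introduction

Random sphere packings serve as models of powders, ceramics, filter cakes and dust layers. Two factors largely set their density. A spread of sizes raises it, because small particles fill the voids among large ones [1]. Cohesion lowers it, because it stops particles from rolling into those voids [2]. Fine powders are subject to both.

The combined effect has mostly been studied by simulation. Ferraz [3] let 5000 spheres settle under gravity with a Lennard-Jones-like attraction of strength $\varepsilon$, for $\lambda=1/2$, $1/3$ and $1/4$. The attraction changed the density by about 13% for equal spheres, but by less than 2% for $p\le0.7$. The conclusion was that binary packings resist cohesion regardless of $\lambda$. In those runs the reported ratio of cohesive force to weight stayed below five. At stronger adhesion, Liu, Chen and Li [4] found that the density falls as small particles are added. They attributed this to an adhesion effect that outweighs a positive geometrical filling effect.

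When cohesion dominates both weight and inertia, restructuring stops and the process becomes ballistic deposition [5]. For equal spheres this model gives $\phi_0\approx0.1465$ numerically [6], in agreement with experiments [7] and with adhesive contact simulations [8]. Ref. [8] also predicts a loosest adhesive packing of equal spheres at $\phi=1/8$. Lower densities have been measured for irregular polydisperse dust [9], and bidisperse lattice versions have been simulated [10]. Penrose [11] proved that the deposit grows linearly for any bounded size distribution. We know of no earlier rigorous comparison between the densities of a mixture and of the monodisperse deposit.

The purpose of the present study is to determine how the density depends on $p$ and $\lambda$ when cohesion acts at full strength. We show that the protection found in [3] does not persist in this limit. The geometrical effect of the small particles becomes negative, even though both species stick equally well, and we find its order of magnitude. All results are proved for an infinite substrate, and no simulations are used.

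In Section 2, we describe the model and develop four lemmas. In Section 3, we state, prove and discuss the results. Section 4 contains the conclusions.

## 2. Model and Path Representation

As in [3], a particle has radius $b$ with probability $p$ and radius $a>b$ otherwise. We take $a=1$, so that $b=\lambda$, and set
$$\rho=\frac{p}{1-p},\qquad u=\rho\lambda^3 .$$
Large and small particles arrive above a flat substrate as independent Poisson processes, with intensities $1$ and $\rho$ per unit area and time. Each falls vertically and stops at its first contact. The mean coordination number is therefore $z=2$ for all $p$ and $\lambda$.

Let $h_t(y)$ be the height of the deposit above $y\in\mathbb R^2$. By [11], $h_t(0)/t$ converges in mean to a speed $v\in(0,\infty)$. The packing density is the deposited volume divided by the volume below the surface:
$$\phi=\frac{4\pi(1+u)}{3v}. \tag{1}$$
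We write $v_0$ and $\phi_0$ for the values at $p=0$. By scaling, equal spheres of radius $r$ and intensity $J$ have speed $Jr^3v_0$ and density $\phi_0$.

We use a form of the path representation of [11]. Put $H_r(\xi)=\sqrt{r^2-|\xi|^2}$ for $|\xi|\le r$, and $H_r=-\infty$ otherwise. A particle of radius $r$ falling at $x$ stops with its center at height $\sup_y[h(y)+H_r(y-x)]$. Its *shadow* is the disc of radius $r$ about $x$.

A *path* is a point of the plane that moves only by using particles as they arrive. In using a particle, it jumps from $y$ to $y'$, both in the shadow, and earns the weight
$$H_r(y-x)+H_r(y'-x). \tag{2}$$
The choice $y'=y$ is allowed. Induction over the arrivals shows that $h_t(y)$ is the largest total weight of a path ending at $y$. By time reversal, $h_t(0)$ has the law of $G_t$, the largest weight of a path starting at $0$. Paths can be concatenated, so $\mathbb EG_t$ is superadditive and
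$$v=\lim_{t\to\infty}\mathbb EG_t/t=\sup_t\mathbb EG_t/t. \tag{3}$$
Adding particles or enlarging them can only increase $v$.

Two consecutive particles of a path form a *link*. Let their radii be $r,r'$ and their lateral offset be $\xi$. The best intermediate position of the path is the projection of their contact point, and it gives the link the weight $H_{r+r'}(\xi)$. The *duration* of a link is the time between its two arrivals.

Let $G^0_T$ be the optimum when only large particles are used. We call its almost surely unique sequence of particles the *optimal chain*. The expected number of admissible sequences of $\ell$ large particles is at most $(4\pi T)^\ell/\ell!$. Hence the optimal chain has at most $CT$ particles on average for $T\ge1$. Throughout, $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 1.** *(i) $\phi_0>0.096$. (ii) The optimal chain uses no particle from a given time interval $I\subset[0,T]$ with probability at most $e^{-\pi|I|}$.*

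*Proof.* (i) No unused particle covers the optimal path in the interior of its shadow, since using it would add weight. For a given sequence of particles, this has probability $e^{-\pi T}$. Summing over sequences with the Mecke formula [12] gives $\mathbb Ee^{\theta G^0_T}\le e^{\theta+(B-\pi)T}$, where
$$B=\int_{|\xi|\le2}e^{\theta H_2(\xi)}d\xi=\frac{2\pi}{\theta^2}\left[e^{2\theta}(2\theta-1)+1\right].$$
By Jensen's inequality, $v_0\le(B-\pi)/\theta$. The choice $\theta=2/3$ gives $v_0<13.8\pi$, and Eq. (1) gives the claim.

(ii) Take the best path that avoids the particles of $I$. Its position during $I$ is independent of them. With probability $1-e^{-\pi|I|}$, one of them covers this position and improves the path. ∎

The next lemma shows that nearly horizontal contacts are common on the optimal chain. The idea of forcing a local pattern onto an optimal path is due to van den Berg and Kesten [13].

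**Lemma 2.** *For each $0<\gamma\le1/2$ there are $c_0,\tau_0>0$ with the following property. For arbitrarily large $T$, the optimal chain has on average at least $c_0T$ links with $|\xi|\ge2-\gamma$ and duration at least $\tau_0$.*

*Proof.* By Eq. (3), infinitely many integers $T$ satisfy $\mathbb EG_T^0-\mathbb EG_{T-1}^0\le v_0+1$. Fix one of them, a window $I=[j,j+1]\subset[0,T]$, and an integer $M\ge\max(3,v_0+1)$. The optimum $G^-$ that avoids the particles of $I$ has the law of $G^0_{T-1}$.

Let $f(y)$ be the best weight from $0$ to $y$ before $I$, and $g(y')$ the best weight from $y'$ after $I$. Put
$$\Phi=\max_{|y-y'|\le3}[f(y)+g(y')]\ge G^-,$$
and let $(Y,Y')$ be a maximizer. Let $o$ be its midpoint and $\hat e$ the direction from $Y$ to $Y'$, chosen arbitrarily if $Y=Y'$.

Divide $I$ into $4M$ equal slots and consider the following pattern. During $I$, the disc of radius $4$ about $o$ receives exactly $2M$ particles, one in each odd slot. The first $M$ fall within $\gamma/8$ of $o-(1-\gamma/4)\hat e$. The last $M$ fall within $\gamma/8$ of $o+(1-\gamma/4)\hat e$. Given all other particles, this pattern has a fixed positive probability.

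The first group covers $Y$ and the second covers $Y'$. Offsets within a group are at most $\gamma/4$, and offsets between the groups lie in $[2-\gamma,2]$. A path through the whole pattern therefore earns at least $\Phi+3.9(M-1)>\Phi+2M$.

The other particles of $I$ are too far away to link to the pattern. A path that uses only one group thus moves at most $3$ during $I$ and earns at most $\Phi+2M$. By Markov's inequality, with probability at least $1/2$ every path that avoids the disc's particles in $I$ earns at most $G^-+2M$. This event depends only on the other particles.

Hence, with probability bounded below, the optimal chain contains a link between the two groups. Its duration is at least $\tau_0=1/(4M)$. Summing over the $T$ windows completes the proof. ∎

Particles of radius $r$ and intensity $J$ can also *steer* a path in any chosen direction without loss of weight. A particle centered within $r/2$ of the midpoint of a step of length $r$ covers the whole step. In time $t$, the path can therefore advance any distance up to $r$ times a Poisson variable of mean $\pi Jr^2t/4$.

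**Lemma 3.** *For each $\kappa>0$ there is $C_\kappa$ such that, for all $t,\rho,\lambda$, the best path that uses only small particles for a time $t$ and returns to its starting point has mean weight at least $(1-\kappa)v_0ut-C_\kappa\lambda$.*

*Proof.* By scaling, take unit radius and intensity. Choose $t_0$ with $\mathbb EG^0_{t_0}\ge(1-\kappa/2)v_0t_0$, and concatenate $m$ optimal paths of duration $t_0$. Their displacements are independent and centered, with finite variance. With probability tending to one, the end point lies within $m^{2/3}$ of the start and can be steered back in time $m^{3/4}$.

The best returning weight is nonnegative and nondecreasing in $t$. By the law of large numbers, its mean exceeds $(1-\kappa)v_0t$ for all large $t$. The constant $C_\kappa$ covers the remaining times. ∎

The last lemma bounds the benefit of small extra displacements. Its proof combines Kneser's argument for parallel sets [14] with a Lindeberg-type replacement.

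**Lemma 4.** *Let $0<\delta\le1/4$ and $1\le w\le2$, and use only large particles. At the end of each period of length $w$, allow the path a free move $\xi$ that earns $H_\delta(\xi)$. Let $W_m$ be the mean optimal weight after $m$ periods, for paths ending at $0$. Then $\liminf W_m/m\le v_0w+C\delta$.*

*Proof.* Let $W(j,m)$ be the mean optimum for $j$ periods without free moves followed by $m$ periods with them. Then $W(0,m)=W_m$ and $W(j,0)\le v_0wj$.

Two consecutive particles separated by a time $\tau$ have offset at most $3+\tau$. The expected number of admissible sequences of $\ell$ particles in time $T$ is therefore at most
$$e^{100T}\Big(\int_0^\infty\pi(3+\tau)^2e^{-100\tau}d\tau\Big)^\ell\le e^{100T}2^{-\ell}.$$
It follows that $W(j,m)\le C(j+m)$.

Fix $j\ge1$, and let $g(y)$ be the best weight from $y$ to $0$ in the last $m$ periods. Let $Z_0\subset\mathbb R^3$ consist of the centers deposited in the first $j$ periods, the plane at height $-1$, and all points vertically below them. Let $Z$ be the closure of the union of the translates $Z_0+(-y,g(y))$.

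Write $\Psi_r$ for the height above $0$ of the $r$-neighborhood of $Z$, and put $V(r)=\mathbb E\Psi_r$. Then
$$V(1)=W(j,m),\qquad V(1+\delta)=W(j-1,m+1).$$
The law of $Z$ is invariant under horizontal translations. Hence $V(r')-V(r)$ is the mean volume, per unit area, of the shell at distances between $r$ and $r'$ from $Z$.

For $0<\beta<1$, move each point $P$ to $P_*+\beta(P-P_*)$, where $P_*$ is a nearest point of $Z$. This multiplies its distance to $Z$ by $\beta$. Since $(P-Q)\cdot(P_*-Q_*)\ge0$, the distance between any two points $P,Q$ remains at least $\beta|P-Q|$. Points of the shell move a bounded distance, so averaging over large areas gives
$$V(1+\delta)-V(1)\le\beta^{-3}\,[V(\beta(1+\delta))-V(\beta)].$$
There are at least $1/(4\delta)$ values $\beta=(1+\delta)^{-i}\ge1/2$ with $i\ge1$. Summing over them yields
$$V(1+\delta)-V(1)\le32\delta\,[V(1)-V(1/2)]. \tag{4}$$

Next, let $S_i=\max_y[h_{iw}(y)+g(y)]$, attained at $Y_i$. Then $S_i$ is nondecreasing, $\mathbb ES_i=W(i,m)$ and $S_j=\Psi_1$. Call period $i$ successful if one of its particles is centered within $1/2$ of $Y_{i-1}$. Given $g$ and the earlier periods, it fails with probability $q=e^{-\pi w/4}$.

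A success in period $i\le j$ implies $\Psi_{1/2}\ge S_{i-1}$, and in all cases $\Psi_{1/2}\ge S_0-1/2$. Considering the last success, we get
$$\Psi_1-\Psi_{1/2}\le\tfrac12+\sum_{i=1}^j(S_i-S_{i-1})\,\mathbf 1\{\text{periods } i+1,\dots,j\text{ fail}\}.$$
With Eq. (4), this gives
$$W(j-1,m+1)-W(j,m)\le32\delta\Big[\tfrac12+\sum_{i=1}^jq^{j-i}\big(W(i,m)-W(i-1,m)\big)\Big].$$
Sum over $j\ge1$ and $m\ge0$ with $j+m\le N$. Both sides telescope, leaving
$$\sum_{m=1}^N[W_m-W(m,0)]\le32\delta\Big[\frac{N^2}2+\frac1{1-q}\sum_{m<N}W(N,m)\Big]\le C\delta N^2.$$
The claim follows on letting $N\to\infty$. ∎

## 3. Results and Discussion

We begin with an explicit bound. A small particle that lands near a future contact between two large ones holds them apart. The empty volume it creates is of order $ab^2$, which is much more than its own volume when $b\ll a$.

**Theorem 1.** *For all $0\le p<1$ and $0<\lambda<1$,*
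$$\frac1\phi\ \ge\ \frac1{1+\rho\lambda^3}\left[\frac1{\phi_0}+\frac{\rho\lambda^2(3+2\lambda)}{2+4\rho\lambda(2+\lambda)}\right]. \tag{5}$$
*In particular, $\phi<\phi_0$ whenever $p>0$ and*
$$2\lambda+4\rho\lambda^2(2+\lambda)<\phi_0(3+2\lambda). \tag{6}$$

*Proof.* Condition on the large particles. Take a link of the optimal chain, with lateral positions $x_1,x_2$ and duration $\tau$. Place its two spheres in contact, the later one higher by $H_2(x_2-x_1)$.

The balls of radius $1+\lambda$ about the two centers intersect in a lens of volume
$$\Lambda=\tfrac{2\pi}3\lambda^2(3+2\lambda).$$
The lens lies within $\sqrt{\lambda(2+\lambda)}$ of the contact point, so its projection has area at most $A=\pi\lambda(2+\lambda)$.

Inserting a small particle at $x$ into the link changes the weight by
$$H_{1+\lambda}(x-x_1)+H_{1+\lambda}(x-x_2)-H_2(x_2-x_1).$$
This is the top of the first ball minus the bottom of the second. Where the vertical line through $x$ meets the lens, it is therefore at least the length of the chord.

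Let $A(l)\le A$ be the area on which the chord exceeds $l$, so that $\int_0^\infty A(l)\,dl=\Lambda$. Insert the best small particle that arrives during the link, if one helps. Since $1-e^{-x}\ge x/(1+x)$, the mean gain is at least
$$\int_0^\infty\big(1-e^{-\rho\tau A(l)}\big)dl\ \ge\ \frac{\rho\tau \Lambda}{1+\rho A\tau}.$$

The gains of different links add. Let $\tau(t)$ be the length of the maximal interval around $t$ in which the chain uses no particle. Lemma 1(ii) gives $\mathbb E\tau(t)\le2/\pi$, and the initial and final intervals each have mean length at most $1/\pi$. By Jensen's inequality,
$$\mathbb EG_T-\mathbb EG_T^0\ \ge\ \rho \Lambda\left[\frac{T}{1+2\rho A/\pi}-\frac2\pi\right].$$
Dividing by $T$ and letting $T\to\infty$ gives
$$v\ge v_0+\frac{\rho \Lambda}{1+2\rho\lambda(2+\lambda)}. \tag{7}$$
Eqs. (5) and (6) now follow from Eq. (1). ∎

By Lemma 1(i), condition (6) holds for small $p$ at every $\lambda\le1/7$. It holds for $p\le0.14$ at $\lambda=1/7$, for $p\le0.56$ at $\lambda=1/10$, and for $p\le0.90$ at $\lambda=1/20$. If the numerical value $\phi_0\approx0.1465$ is accepted, it also holds for small $p$ at $\lambda=1/4$, one of the ratios studied in [3].

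Our main result covers much larger amounts of small particles and determines the size of the effect. Put $L=\ln(1/\lambda)$ and
$$F(u,\lambda)=\begin{cases}u/\lambda,&u<\lambda^2,\\[4pt]\dfrac{\lambda L}{\ln(1+\lambda L/u)},&u\ge\lambda^2.\end{cases} \tag{8}$$

**Theorem 2.** *For every $u_1>0$ there are $\lambda_0,c,C>0$ such that, for all $\lambda\le\lambda_0$ and $0<u\le u_1$,*
$$cF\ \le\ \frac{\phi_0}{\phi}-1\ \le\ C\max(F,\lambda). \tag{9}$$
*In particular, $\phi<\phi_0$ throughout this range. For $u\ge\lambda^2$, the two bounds agree up to a constant factor.*

Three regimes appear:

- For $u<\lambda^2$, which includes any fixed $p$ as $\lambda\to0$, single particles act as spacers. The deficit exceeds their volume share by a factor of order at least $1/\lambda$.
- For $u=\lambda^\alpha$ with fixed $1<\alpha\le2$, short stacks form near the contacts. The deficit is of order $\lambda/(\alpha-1)$, so it depends only weakly on the amount added.
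- For $u\ge\lambda L$, the small particles form porous layers, and the deficit is of order $u$.

*Proof.* By Eq. (1),
$$\frac{\phi_0}\phi-1=\frac{D}{v_0(1+u)},\qquad D=v-v_0-v_0u. \tag{10}$$
For $u\ge\lambda^2$, set $n=\rho\lambda^2\ge\lambda$, $s=L/n$ and $k=F/\lambda$. We will use
$$(1+s)^{-k}=\lambda,\qquad k\ge\tfrac12,\qquad\sqrt{1+s}\le\frac kn=\frac Fu=\frac{s}{\ln(1+s)}\le1+\frac s2. \tag{11}$$
The bound on $k$ holds because $1+s\le1+L/\lambda\le\lambda^{-2}$.

Fix $\gamma\le1/2$ with $\pi/(24\sqrt\gamma)\ge v_0+1$. Take $c_0$, $\tau_0$ and $T$ from Lemma 2, and call the links counted there *grazing*. In Steps 1 and 2 we condition on the large particles, add weight to their optimal chain, and apply Eq. (3) along these values of $T$.

**Step 1: stacks.** We show that
$$v\ge v_0+c_1F. \tag{12}$$
For $u<\lambda^2$ we have $\rho\lambda<1$, and Eq. (7) suffices.

For $u\ge\lambda^2$, put $\beta=\min(1/2,\pi\tau_0/(4e))$. Eq. (7) gives $v-v_0\ge c\lambda$, which proves Eq. (12) if $\beta k<4$. Assume then that $\beta k\ge4$, and let $j=\lfloor\beta k\rfloor$.

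Place the two spheres of a grazing link in contact, as before. Take the horizontal line through the contact point that is perpendicular to their axis. On it, choose at least $\lambda^{-1/2}$ points spaced $\lambda$ apart, all within $\sqrt\lambda/2$ of the contact. Each is within $1+\lambda/8$ of both centers. The horizontal discs of radius $\lambda/2$ about these points therefore lie in the lens, and their projections do not overlap.

Suppose that $j$ small particles fall over one disc during the link, and insert them all. Since the disc lies in the lens, the two outer links together weigh at least as much as the original link. Each of the $j-1$ inner links weighs at least $\sqrt3\lambda$. The gain is thus at least $(j-1)\lambda\ge\beta F/2$.

The number falling over a given disc is Poisson with mean $\mu\ge\pi\tau_0n/4$. If $j\le\mu$, it reaches $j$ with probability at least $1/2$. Otherwise, by Eq. (11), this probability is at least
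$$e^{-\mu}\frac{\mu^j}{j!}\ge\Big(\frac{\mu}{ej}\Big)^j\ge\Big(\frac nk\Big)^j\ge(1+s)^{-k/2}=\lambda^{1/2}.$$
For $\lambda\le1/4$, some disc therefore succeeds with probability at least $1-1/e$. Summing over the grazing links proves Eq. (12).

**Step 2: layers.** We show that, for $\lambda\le\gamma/2$,
$$D\ge2c_2u-C_2\lambda. \tag{13}$$
Between consecutive large particles, let the path use small particles and return to its position. Lemma 3 gives a mean gain of at least $(1-\kappa)v_0u\tau-C_\kappa\lambda$ in an interval of length $\tau$.

On each grazing link we modify this rule. During the initial time $\sigma=\min(\tau_0,\gamma/(4u_1))$, steer the path toward the next large center, by a distance of at most $\gamma/2$. Apply Lemma 3 to the remaining time.

The available steering distance $X$ has mean $\mu=\pi u\sigma/4\le\gamma/4$ and variance $\lambda\mu$. Since $(X-\gamma/2)_+\le(X-\mu)^2/\gamma$,
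$$\mathbb E\min(X,\gamma/2)\ge\mu-\lambda\mu/\gamma\ge\mu/2.$$
During the steering, the distance to the next center stays in $[1-\gamma,1]$, where $H_1$ has slope at least $1/(3\sqrt\gamma)$ in magnitude. The entry weight in Eq. (2) thus rises on average by at least
$$\frac{\pi u\sigma}{24\sqrt\gamma}\ge(v_0+1)u\sigma.$$
This exceeds the vertical growth given up during that time by at least $u\sigma$.

The chain has at most $CT$ particles on average, so
$$v\ge v_0+(1-\kappa)v_0u+c_0\sigma u-CC_\kappa\lambda.$$
Taking $\kappa=c_0\sigma/(2v_0)$ proves Eq. (13).

**Step 3: the lower bound.** If $u\ge C_2\lambda/c_2$, then $D\ge c_2u$. Eq. (12) then gives
$$c_1F\le D+v_0u\le(1+v_0/c_2)D.$$
For smaller $u$, Eqs. (8) and (11) show that $F/u\to\infty$ uniformly as $\lambda\to0$. For small $\lambda$, Eq. (12) then gives $D\ge c_1F/2$. With Eq. (10), this proves the left inequality in (9).

**Step 4: the upper bound.** First let $\lambda^2\le u\le u_0$, where $u_0\le1$ is a small absolute constant. Set
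$$C_1=128\pi e^3,\qquad\ell=\lceil C_1k\rceil,\qquad\delta=8\lambda(\ell+1)\le CF.$$
By Eq. (11), $F\le u+\lambda L/2$. We can therefore choose $u_0$ and $\lambda_0$ so that $\delta<1/8$.

Divide the plane into square cells of side $1/8$, and time into unit windows. A *cluster* is a set of $\ell+1$ small particles in one cell and one window whose successive lateral distances, in order of arrival, sum to at most $\delta$. Per unit area and time, clusters are completed at a mean rate of at most
$$\rho\,\frac{\rho^\ell}{\ell!}\,\frac{(2\pi\delta^2)^\ell}{(2\ell)!}\le\rho\Big(\frac{C_1n}{\ell}\Big)^\ell\le\lambda^{-3}(1+s)^{-\ell/2}\le\lambda^{C_1/2-3}\le\lambda. \tag{14}$$
Here we used $\delta\le16\lambda\ell$, the bound $m!\ge(m/e)^m$, and Eq. (11).

In each cell and window, place a *mark* at the first time a cluster is completed. Then discard the earlier particles and repeat. By the Harris–FKG inequality [12], an increasing and a decreasing event of a Poisson process are negatively correlated. Knowing that no cluster has formed since the last mark therefore cannot raise the completion rate above (14).

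Different cells are independent. After giving each mark a uniform position in its cell, we can thus couple the marks as a subset of a Poisson process of intensity $\lambda$. This process is independent of the large particles, and we place an extra large particle at each of its points.

Now take any path of the mixture. Within each window, cut every run of consecutive small particles into *pieces* of $4(\ell+1)$ particles, followed by a shorter *remainder*.

The shadows of a piece span a distance of at most $\delta$, so they meet at most four cells. Hence the piece contains a cluster, and the cell of that cluster receives a mark during the time span of the piece. The mark is within $\sqrt2/8+\delta<1/2$ of the positions at which the path enters and leaves the piece. The extra particle at the mark can therefore replace the piece. It earns at least $\sqrt3$, whereas the piece earned at most $\delta$.

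For a remainder, the lateral displacement and the weight form a vector in $\mathbb R^3$ of length at most $\delta$. Indeed, by Eq. (2), each small particle contributes two vectors of length $\lambda$. If a large particle follows in the same window, the triangle inequality shows that enlarging it to radius $1+\delta$ absorbs the remainder. Otherwise the remainder ends the window and is replaced by a free move.

The mixture is thus dominated by spheres of radius $1+\delta$ and intensity $1+\lambda$, with a free move of size $\delta$ at each integer time. After rescaling, Lemma 4 applies with $w=(1+\delta)^2(1+\lambda)$ and gives
$$v\le(1+\delta)(v_0w+C\delta)\le v_0+CF.$$

Two ranges remain. For $u<\lambda^2$, monotonicity in $\rho$ gives $v-v_0\le CF(\lambda^2,\lambda)\le C\lambda$. For $u_0<u\le u_1$, raise the intensity of the large particles to $u/u_0$ and rescale time. This gives $v\le C$, while $F\ge u_0$. Eq. (10) completes the proof. ∎

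The upper bound shows that a mixture rich in large particles stays close to the monodisperse deposit, which is a form of the resilience reported in [3]. The lower bound shows that the difference has the opposite sign to the filling effect. Since mixing densifies a cohesionless packing [1,3], the total loss of density between zero and full cohesion should be larger for such mixtures than for equal spheres.

With more sizes, the loosening has no limit. The proof uses the lateral spreading of the deposit, a process related to the continuum growth model studied in [15].

**Theorem 3.** *For every $K\ge1$ there is a mixture of $K$ sphere sizes, with equal volume shares, whose density satisfies $\phi\le CK^{-1/2}$. The constant $C$ is absolute.*

*Proof.* Give each species of radius $R$ the intensity $R^{-3}$. Call a speed $U$ *attainable* if a path can go from $0$ to $y$ in time $t$ with probability tending to one as $t\to\infty$, uniformly for $|y|\le Ut$. By steering, $U=3/4$ is attainable with one species.

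Suppose that $U\ge3/4$ is attainable, and add a species of large radius $R$. Measure length and time in units of $R$. The new species then has unit radius and intensity, and speeds are unchanged.

In a block of duration $t=3U^{-1/3}$, look for a new particle whose arrival time $t'$ and center $(x_1,x_2)$ satisfy
$$t/3\le t'\le2t/3,\qquad Ut'\le x_1\le Ut'+\tfrac12,\qquad|x_2|\le U^{1/3}.$$
This region has unit volume, so such a particle exists with probability $1-1/e$. Take the first one. Since $x_2^2\le Ut'$, its center is within $Ut'+1$ of the origin.

Use the old species to reach the nearest point of its shadow by time $t'$. Jump to $(x_1+1,x_2)$, and continue along the first axis at speed $U$. The total advance is at least $Ut+1$. If there is no such particle, advance by $Ut$. If the old species cannot complete the required moves, stay at the origin for the whole block. The probability of this failure vanishes as $R\to\infty$.

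For large $R$, the mean velocity in a block therefore points along the first axis and is at least $U+U^{1/3}/5$. The blocks are independent and their displacements are bounded. By the law of large numbers, repeating them brings the path within $o(|y|)$ of a target $y$ on that axis, and steering removes the error. By rotational symmetry, $U+U^{1/3}/6$ is attainable. Iterating gives an attainable speed $U_K\ge cK^{3/2}$ with $K$ species.

Finally, double all the radii. A step made with an original particle of radius $R$ has length at most $2R$, and it now earns at least $2\sqrt3R$. Hence $v\ge\sqrt3\,U_K$. The deposited volume per unit area and time is $32\pi K/3$, so $\phi\le CK^{-1/2}$. ∎

These results have limits. They concern sequential deposition without restructuring. They do not describe simultaneous settling at finite $\varepsilon$, and they do not contradict the data of [3]. The constants in Theorem 2 are far from optimal, and its two bounds do not match for $u\ll\lambda^2$. We have also not treated $u\to\infty$ at fixed $\lambda$, where a few large particles are added to a fine powder.

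## 4. Conclusions

We have studied binary sphere packings in the limit where cohesion prevents all rearrangement. For small size ratios, the small particles act as spacers, and the mixture is strictly looser than the monodisperse packing. Eq. (5) bounds the density explicitly for every $p$ and $\lambda$. Eq. (9) gives the exact order of the deficit from $u=\lambda^2$ up to any fixed volume ratio.

The protection against cohesion seen at moderate interaction strengths is therefore not a general property of binary mixtures. Mixing sizes can lower the density for purely geometrical reasons, and with enough sizes it can make the density arbitrarily small. In particular, the loose-packing limit proposed for equal adhesive spheres has no counterpart that holds for all size distributions. This is relevant to the design of porous coatings and to the interpretation of very loose dust deposits.
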